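\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bp}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Resolutions of Subschemes of Fat Points in the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diaz, Geramita and Migliore proved that a finite reduced set of points in the
projective plane has subsets of every size whose minimal free resolutions are as
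generic as the ambient set permits. We extend their theorem to all fat point
schemes in the plane, with no restriction on the position of the points, the
multiplicities, the degree of the subscheme or the characteristic. We also show
that no other local structure can be allowed: every scheme supported at one
point which is not a fat point becomes a counter-example after suitable reduced
points are added to it.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, and let $X$ be a
zero-dimensional subscheme of $\bp^2$, with homogeneous ideal
$I(X)\subset S=k[x,y,z]$ and Hilbert function $h_X$. The graded Betti numbers of
$I(X)$ are determined by $h_X$ together with the ranks of the multiplication
maps
\[
\mu_{s,X}:S_1\otimes I(X)_s\to I(X)_{s+1}.
\]
If $Z\subset X$, then $\mu_{s,Z}$ extends $\mu_{s,X}$. This gives upper bounds
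for the invariants of $Z$, and one may ask whether they are attained.

\begin{defn}\label{def}
A subscheme $Z\subset X$ of degree $e$ has {\em truncated Hilbert function} if
$h_Z(t)=\min\{h_X(t),e\}$ for all $t$. It has the {\em predicted resolution} if
moreover, for all $s$,
\begin{equation}\label{eq:pred}
\rank\mu_{s,Z}=\min\bigl\{\dim I(Z)_{s+1},\
\rank\mu_{s,X}+3\dim\bigl(I(Z)_s/I(X)_s\bigr)\bigr\}.
\end{equation}
\end{defn}

Suppose first that $X$ is reduced. Subsets of every size with truncated Hilbert
function exist by a result of Geramita, Maroscia and Roberts \cite{GMR}. The
main theorem of Diaz, Geramita and Migliore, \cite{DGM} Theorem 4.2, says that
they can be found with the predicted resolution.

Without reducedness even the statement about Hilbert functions is false. The
scheme with affine ideal $(y-x^4,x^5)$ does not lie on a line, but its only
subscheme of degree four does. It is then natural to ask which local structures
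the points of $X$ may carry. The answer is that they may be fat points, and
nothing else. Here a {\em fat point scheme} $\sum m_PP$ is the scheme with ideal
$\bigcap I(P)^{m_P}$.

Subschemes of colength one in a non-reduced scheme were studied by Geramita,
Kreuzer and Robbiano \cite{GKR}. Guardo, Marino and Van Tuyl \cite{GMV}
described the effect on the Hilbert function of lowering one multiplicity of a
fat point scheme, and related it to the last module in the resolution. Much work
has also been done on the resolution of a fat point scheme itself when its
support is general; see for instance \cite{H}, \cite{BI}. We know of no earlier
extension of the theorem of \cite{DGM} to non-reduced schemes.

In section 2 we reduce condition \eqref{eq:pred} to a count of generators in one
degree, and record some facts about binary forms.

In section 3 we give the counter-examples. Theorem \ref{thm:converse} uses
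liaison to build one from any local structure other than a fat point. A set of
six reduced points shows that the restriction to the plane is also necessary,
and gives a negative answer to Question 3.2 of \cite{DGM}.

Sections 4 and 5 prove the main result, Theorem \ref{thm:main}: {\em every fat
point scheme $X\subset\bp^2$ has a subscheme with the predicted resolution in
each degree $e$, $1\le e\le\deg X$.} The proof in \cite{DGM} removes one point
at a time. That induction is not available here, since a subscheme of a fat
point scheme is usually of the kind that occurs in the counter-examples.
Instead, in section 4 we construct a subscheme $Y\subset X$ of degree $h_X(l)$,
for a suitable $l$, which depends on a list of tangent directions at each point.
We obtain $Z$ from $Y$ by dividing out socle elements. In section 5 we use
Bezoutians to show that, for well chosen directions, the right socle elements
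exist.

\section{The Predicted Resolution}

Choose coordinates so that the line $z=0$ misses $X$, and put $R=k[x,y]$. We
write $R_t$ for the forms of degree $t$ in $R$. For a subspace $T\subset R$ we
write $T_{\le t}$ for its elements of degree at most $t$. For $Z\subset X$ let
$I_Z\subset R$ be the affine ideal, so that $I(Z)_t\cong(I_Z)_{\le t}$. Let
$J(Z)_t\subset R_t$ consist of the degree $t$ parts of the elements of
$(I_Z)_{\le t}$. Thus $R/J(Z)$ is the Artinian reduction of $S/I(Z)$ by $z$. If
$\nu_t(Z)$ is the number of minimal generators of $I(Z)$ of degree $t$, then
\[
\dim R_t/J(Z)_t=h_Z(t)-h_Z(t-1),\qquad
\dim J(Z)_t/R_1J(Z)_{t-1}=\nu_t(Z).
\]

Given $e$ with $1\le e\le\deg X$, define $l$, $\delta$, $M$ and $c$ by
\begin{equation}\label{eq:numbers}
\begin{gathered}
h_X(l-1)<e\le h_X(l),\qquad \delta=h_X(l)-e,\\
M=R_{l+1}/R_1J(X)_l,\qquad c=\dim M.
\end{gathered}
\end{equation}
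Note that $c=\nu_{l+1}(X)+h_X(l+1)-h_X(l)$ can be read off the resolution of
$X$.

\begin{lem}\label{lem:count}
A subscheme $Z\subset X$ of degree $e$ with truncated Hilbert function has the
predicted resolution if and only if $\nu_{l+1}(Z)=\max\{0,c-2\delta\}$.
\end{lem}

\begin{proof}
The left side of \eqref{eq:pred} never exceeds the right side. For $s<l$ they
are equal because $I(Z)_s=I(X)_s$. For $s>l$ they are equal because
$J(Z)_s=R_s$, which makes $\mu_{s,Z}$ surjective. For $s=l$ we have
\[
\rank\mu_{l,X}=\dim I(X)_l+(l+2-c),\qquad
\dim I(Z)_{l+1}=\dim I(X)_l+\delta+(l+2).
\]
Hence the second entry of the minimum is $\dim I(Z)_{l+1}-(c-2\delta)$, while
the left side is $\dim I(Z)_{l+1}-\nu_{l+1}(Z)$.
\end{proof}

We regard the elements of $R_j$ as forms on $\bp^1$.

\begin{lem}\label{lem:binary}
Let $T\subset R_j$ be a nonzero subspace.
\begin{itemize}
\item[(a)] $\dim R_1T\ge\dim T+1$. If equality holds, then $T=\gamma R_i$ for
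some $i$ and some form $\gamma$.
\item[(b)] Let $0<\rho<\dim T$ and let $\Omega\subset(\bp^1)^\rho$ be dense and
open. Then a general element of $T$ vanishes at all the entries of some
$\rho$-tuple in $\Omega$.
\item[(c)] Let $j\ge1$, and suppose a subspace $T'\subset R_{j-1}$ contains
$g/\ell$ whenever $g\in T$ and $\ell$ is a linear form dividing $g$. Then
$\dim T'\ge\min\{\dim T,j\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) This is standard. Write $T=\gamma T_0$ with $T_0\subset R_i$ base point
free. The kernel of $T_0\otimes\cO_{\bp^1}\to\cO_{\bp^1}(i)$ is a sum of
$\dim T-1$ line bundles of negative degree, of total degree $-i$. The number of
summands of degree $-1$ is $2\dim T-\dim R_1T$. This gives the inequality, and
equality forces $i=\dim T-1$.

(b) Shrink $\Omega$ so that its tuples impose $\rho$ independent conditions on
$T$. The pairs consisting of a tuple in $\Omega$ and a nonzero element of $T$
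vanishing on it form a variety of dimension $\dim T$. Its projection to $T$ has
finite fibers, so the image contains a dense open set.

(c) Suppose $\dim T'<\dim T$. For each $\ell\neq0$ the space
$(T\cap\ell R_{j-1})/\ell$ lies in $T'$ and has dimension at least $\dim T-1$.
So it equals $T'$ and has dimension exactly $\dim T-1$. It follows that $T$ has
no base point, that $T'\ne0$, and that $R_1T'\subset T$. By (a), $R_1T'=T$ and
$T'=\gamma R_i$. Since $T$ has no base point, $\gamma$ is constant and
$T'=R_{j-1}$.
\end{proof}

\section{Counter-Examples}

We use the following standard facts. Suppose zero-dimensional schemes $U$ and
$U'$ in $\bp^2$ are linked by two forms $H,K$ of degree $\beta$. The
Cayley-Bacharach Theorem, \cite{DGO} Theorem 3, gives
\begin{equation}\label{eq:CB}
\deg U-h_U(t)=\dim\bigl(I(U')/(H,K)\bigr)_{2\beta-3-t}.
\end{equation}
By the mapping cone construction, \cite{Mi} Proposition 5.2.10, $I(U)$ is
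generated by $H$, $K$ and forms of degrees $2\beta-b$, where $b$ runs through
the degrees of the minimal syzygies of $I(U')$. Finally, let $\Lambda$ be a
zero-dimensional local complete intersection. By Bertini's theorem, two general
forms of large degree in $I(\Lambda)$ cut out the disjoint union of $\Lambda$
and a reduced set. This holds in any characteristic, since the linear system is
very ample away from $\Lambda$.

\begin{thm}\label{thm:converse}
Let $X_0\subset\bp^2$ be a scheme supported at one point $Q$, and assume that
$X_0$ is not a fat point. Then there is a finite reduced set $\Delta$, not
containing $Q$, such that no subscheme of $X=X_0\cup\Delta$ of degree
$\deg X-1$ has the predicted resolution.
\end{thm}

\begin{proof}
Take $Q=(0:0:1)$. Let $\fm=(x,y)$ be the maximal ideal of the local ring of
$\bp^2$ at $Q$, and let $\fa$ be the ideal of $X_0$ in this ring.

\begin{clm}
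There are a nonzero $\ell\in R_1$ and an ideal $\fa'$ with
\[
\fm\fa+\ell(\fa:\fm)\subset\fa'\subset\fa,\qquad \dim\fa/\fa'=2.
\]
\end{clm}

\begin{proof}
Let $g_1,\dots,g_r$ give a basis of $(\fa:\fm)/\fa$. By the Hilbert-Burch
theorem, $\fa$ is minimally generated by the signed maximal minors
$a_0,\dots,a_r$ of an $(r+1)\times r$ matrix with entries in $\fm$, whose columns
generate the syzygies of the $a_i$. In particular $\fa\subset\fm^r$. It suffices
to find $\ell\ne0$ such that
\[
\ell:(\fa:\fm)/\fa\to\fa/\fm\fa
\]
is not injective, for the cokernel then has dimension at least two.

Write $xg_j=\sum p_{ij}a_i$ and $yg_j=\sum q_{ij}a_i$. The columns of the matrix
$(yp_{ij}-xq_{ij})$ are syzygies, so its maximal minors lie in $\fa$. If every
$\ell\neq0$ acts injectively, the linear part $(yp_{ij}(Q)-xq_{ij}(Q))$ has rank
$r$ at each point of $\bp^1$. It then fits into an exact sequence
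\[
0\to\cO_{\bp^1}(-1)^r\to\cO_{\bp^1}^{r+1}\to\cO_{\bp^1}(r)\to0,
\]
so its maximal minors span $R_r$. Thus $\fm^r=\fa+\fm^{r+1}$. Nakayama's lemma
gives $\fa=\fm^r$, contrary to hypothesis.
\end{proof}

\begin{clm}\label{clm:link}
There are a finite reduced set $\Delta\not\ni Q$ and an integer $l$ such that
$X=V(\fa)\cup\Delta$ and $X'=V(\fa')\cup\Delta$ satisfy
\[
h_X(l)=h_{X'}(l)=\deg X,\qquad h_{X'}(l+1)=\deg X+2,\qquad \nu_{l+1}(X')=0.
\]
\end{clm}

\begin{proof}
Choose an $\fm$-primary ideal $\fc\subset\fa'$ with two generators, and put
$\fd=\fc:\fa$ and $\fd'=\fc:\fa'$. By Gorenstein duality $\fd'/\fd$ is
two-dimensional and is killed by $\fm$. Two general linear combinations of
generators of $\fd'$ therefore give a basis of $\fd'/\fd$, and they generate an
$\fm$-primary ideal $\fe$.

For large $\alpha$ choose forms $G_1,G_2$ of degree $\alpha$ cutting out
$V(\fe)\cup\Delta_0$, with $\Delta_0$ reduced and $Q\notin\Delta_0$. Put
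$D=V(\fd)\cup\Delta_0$ and $D'=V(\fd')\cup\Delta_0$. The scheme residual to $D'$
in this complete intersection is $V(\fe:\fd')$, which is possibly empty and does
not depend on $\alpha$. So for large $\alpha$, formula \eqref{eq:CB} gives
$I(D')_t=(G_1,G_2)_t$ for all $t\le\alpha+2$. In particular $I(D')$ has no
minimal syzygy of degree $\alpha+2$. Since the germs of $G_1,G_2$ are
independent modulo $\fd$, we also have
\[
I(D)_\alpha=0,\qquad \dim I(D')_\alpha=2,\qquad I(D')_{\alpha-1}=0.
\]

Now choose forms $H,K$ of large degree $\beta>\alpha+2$ cutting out the disjoint
union of $V(\fc)\cup\Delta_0$ and a reduced set $\Delta$. They link $D$ to $X$
and $D'$ to $X'$. With $l=2\beta-3-\alpha$, the assertions about Hilbert
functions follow from \eqref{eq:CB}. The last assertion follows from the mapping
cone, since $l+1=2\beta-(\alpha+2)>\beta$.
\end{proof}

By Claim \ref{clm:link}, $I(X)_l=I(X')_l$, and the image of $\mu_{l,X}$ is
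$I(X')_{l+1}$, of codimension two in $I(X)_{l+1}$. Let $Z\subset X$ have degree
$\deg X-1$. Then $I(Z)_l=I(X)_l\oplus kG$ for some form $G$. For $s=l$, both
entries of the minimum in \eqref{eq:pred} equal $\rank\mu_{l,X}+3$.

If $Z$ omits a point $P\in\Delta$, let $L$ be an equation of the line through
$P$ and $Q$. The germ of $LG$ at $Q$ then lies in $\fm\fa$. If $Z$ contains
$\Delta$, the germ of $G$ lies in $\fa:\fm$, and we take $L=\ell$. In both cases
$LG\in I(X')_{l+1}$. Hence $\rank\mu_{l,Z}\le\rank\mu_{l,X}+2$, and
\eqref{eq:pred} fails.
\end{proof}

In $\bp^n$, the prediction of \cite{DGM} for the minimal generators is
\eqref{eq:pred} with $n+1$ in place of $3$. The counter-example in \cite{DGM}
concerns the middle of a resolution in $\bp^6$, and Question 3.2 of that paper
asks whether the prediction always holds at the ends of the resolution. It does
not. (For related questions about general points on curves, see \cite{Mu}.)

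\begin{ex}
Let $n\ge3$, and let $X\subset\bp^n$ consist of three points on each of two skew
lines $L_1,L_2$. Then $h_X(2)=6$ and $I(X)_2=I(L_1\cup L_2)_2$. The image of
$\mu_{2,X}$ is $I(L_1\cup L_2)_3$, which has codimension two in $I(X)_3$. So for
a subset $Z$ of five points the prediction is that $\mu_{2,Z}$ is surjective.
But $Z$ contains three collinear points. Their line lies on every quadric
through $Z$ and not on every cubic through $Z$, so $\mu_{2,Z}$ is not
surjective.
\end{ex}

\section{The Subscheme Resolution Theorem for fat points in $\bp^2$}

The following lemma lowers all the multiplicities of a curve by at most one, as
differentiation does in characteristic zero. It is a form of the classical fact
that the adjoint conditions of a plane curve are independent.

\begin{lem}\label{lem:adjoint}
Let $\Gamma$ be a finite set in the affine plane, $P\in\Gamma$, and
$0\ne G\in R$. Let $g$ be the initial form of $G$ at $P$, and $\ell$ a linear
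factor of $g$. Then there is $G'\in R$ with initial form $g/\ell$ at $P$, such
that $\deg G'<\deg G$ and $\ord_QG'\ge\ord_QG-1$ for all $Q\in\Gamma$.
\end{lem}

\begin{proof}
The form $\ell$ divides the initial form of some irreducible factor of $G$.
Leaving the other factors unchanged, we may assume that $G$ is irreducible, of
degree $d$, with $\ord_QG=\rho_Q$. On the blow-up of $\bp^2$ at $\Gamma$, let
$H$ be the class of a line, $E_Q$ the exceptional curves, $K$ the canonical
class, and $C$ the strict transform of the curve $G=0$. Put
\[
\Lambda=K+C+2H=(d-1)H-\sum(\rho_Q-1)E_Q,
\]
and consider the exact sequence
\[
0\to\cO(K+2H-E_P)\to\cO(\Lambda-E_P)\to\omega_C(2H-E_P)\to0.
\]
The first sheaf is $\cO(-H+\sum_{Q\ne P}E_Q)$, whose $H^1$ is
$H^1(\bp^2,\cO(-1))=0$. The last sheaf has no $H^1$ by duality, because $C$ is
integral and $(2H-E_P)\cdot C=2d-\rho_P>0$. Hence $H^1(\cO(\Lambda-E_P))=0$, and
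the restriction map from $H^0(\cO(\Lambda))$ to
$H^0(\cO_{E_P}(\Lambda))=R_{\rho_P-1}$ is surjective. Take for $G'$ a preimage
of $g/\ell$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X=\sum_{P\in\Gamma}m_PP$ be a fat point scheme in $\bp^2$, and let
$1\le e\le\deg X$. Then $X$ has a subscheme $Z$ of degree $e$ with the predicted
resolution.
\end{thm}

\begin{proof}
Let $l,\delta,M,c$ be as in \eqref{eq:numbers}. For $f\in R$ and $P\in\Gamma$,
let $f_{P,j}\in R_j$ be the degree $j$ part of the Taylor expansion
$f(P+(x,y))$. Let $\fm_P\subset R$ be the ideal of $P$, with the convention that
$\fm_P^a=R$ for $a\le0$.

Order the $r$ points of $\Gamma$, and run through them cyclically, each time
lowering the multiplicity of the current point by one. We number these
{\em steps} $0,1,2,\dots$, and let $m_P(i)$ be the multiplicity of $P$ just
before step $i$, negative values being allowed. Thus $m_P(0)=m_P$ and
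$m_P(i+r)=m_P(i)-1$. Let $X_i$ be the scheme with affine ideal
\[
I_i=\bigcap_{P\in\Gamma}\fm_P^{m_P(i)}.
\]
These ideals increase from $I_0=I_X$ to $R$. For $0\le j<m_P$, the step which
lowers the multiplicity of $P$ from $j+1$ to $j$ will also be called step
$(P,j)$. The other steps do not change the ideal. If step $(P,j)$ has number
$i$, put
\[
C_{P,j}=\{f_{P,j}\mid f\in(I_{i+1})_{\le l}\},\qquad
C'_{P,j}=\{f_{P,j}\mid f\in(I_{i+1})_{\le l-1}\}.
\]
In the language of \cite{GMV}, these are spaces of initial forms of separators
of $X_i$ at $P$. Put $n_{P,j}=\dim C_{P,j}$, and $n_{P,m_P}=0$.

\begin{clm}\label{clm:growth}
For $0\le j<m_P$ we have $\dim C'_{P,j}\ge\min\{n_{P,j+1},j+1\}$. In particular,
if $n_{P,j}\le j$ then $n_{P,j}\ge n_{P,j+1}\ge\dots\ge n_{P,m_P}$.
\end{clm}

\begin{proof}
For the first assertion we may assume $n_{P,j+1}>0$. If $(P,j)$ is step $i$,
then $(P,j+1)$ is step $i-r$. A nonzero $g\in C_{P,j+1}$ is the initial form at
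$P$ of some $G\in(I_{i+1-r})_{\le l}$. For each linear factor $\ell$ of $g$,
Lemma \ref{lem:adjoint} gives $G'\in(I_{i+1})_{\le l-1}$ with $G'_{P,j}=g/\ell$.
Now apply Lemma \ref{lem:binary}(c). The second assertion follows by induction,
since $C'_{P,j}\subset C_{P,j}$.
\end{proof}

A list of $n\le m_P$ distinct points of $\bp^1$ will be called an {\em admissible
list of directions at $P$} if, whenever $T$ is one of the spaces $C_{P,j}$ or
$C'_{P,j}$, the first $\min\{n,\dim T\}$ of them impose independent conditions
on $T$. For $\rho\le m_P-n$, the ways of extending such a list admissibly by
$\rho$ further directions form a dense open subset of $(\bp^1)^\rho$.

Suppose that an admissible list of $m_P$ directions is given at each $P$. Put
\begin{align*}
N_{P,j}&=\{g\in R_j\mid g\text{ vanishes at the first $n_{P,j}$ directions}\}
&&(0\le j\le m_P),\\
D_{P,j}&=\{g\in R_j\mid g\text{ vanishes at the first $n_{P,j+1}$ directions}\}
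&&(0\le j<m_P).
\end{align*}
For $0\le j<m_P$ we then have
\begin{gather}
R_j=C_{P,j}\oplus N_{P,j},\qquad R_j=C'_{P,j}+D_{P,j},\label{eq:sums}\\
N_{P,j}\subset D_{P,j},\qquad R_1D_{P,j}\subset N_{P,j+1}.\label{eq:incl}
\end{gather}
Indeed, \eqref{eq:sums} follows from admissibility and Claim \ref{clm:growth}.
The first inclusion in \eqref{eq:incl} follows from the same claim if
$n_{P,j}\le j$, and otherwise $N_{P,j}=0$. The second inclusion is clear.

Say that $f\in R$ is {\em $p$-normalized} if $f_{P,j}\in N_{P,j}$ for every step
$(P,j)$ with number less than $p$. This notion and the next claim involve only
the directions needed to define those $N_{P,j}$.

\begin{clm}\label{clm:normal}
For every $f\in R$ and $p\ge0$ there is $G\in(I_p)_{\le l}$ such that $f-G$ is
$p$-normalized.
\end{clm}

\begin{proof}
Treat the steps in the order $p-1,p-2,\dots,0$. If step $i$ is $(P,j)$, then by
\eqref{eq:sums} we can subtract an element of $(I_{i+1})_{\le l}$ so as to move
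$f_{P,j}$ into $N_{P,j}$. This does not change the Taylor components belonging
to steps with number greater than $i$.
\end{proof}

By \eqref{eq:incl}, the set
\[
I_Y=\{f\in R\mid f_{P,j}\in N_{P,j}\text{ for all $P\in\Gamma$ and }0\le j<m_P\}
\]
is an ideal. It contains $I_X$, so it defines a subscheme $Y\subset X$. Write
\[
A=R/I_Y=\bigoplus_{P\in\Gamma}A_P,\qquad A_P=\bigoplus_{j<m_P}R_j/N_{P,j}.
\]
By a {\em corner} we mean an element of one of the $A_P$ which is killed by
$\fm_P$. By \eqref{eq:incl}, the elements of $D_{P,j}/N_{P,j}$ are corners.

Claim \ref{clm:normal}, with $p$ large, shows that $R_{\le l}\to A$ is
surjective. Its kernel is $(I_X)_{\le l}$. Indeed, an element
$f\in(I_Y)_{\le l}$ outside $I_X$ would lie in $I_{i+1}\setminus I_i$ for some
step $i=(P,j)$, and then $0\ne f_{P,j}\in C_{P,j}\cap N_{P,j}$, which is
impossible. Thus $\deg Y=h_X(l)$, and taking degree $l$ parts defines a
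surjection
\[
\pi:A\cong R_{\le l}/(I_X)_{\le l}\longrightarrow W:=R_l/J(X)_l
\]
whose kernel is the image of $R_{\le l-1}$. Repeating the proof of Claim
\ref{clm:normal} with the second equation of \eqref{eq:sums}, we see that each
element of $A$ is congruent modulo this kernel to a sum of corners. So {\em the
images of the corners span $W$}.

Multiplication by $x$ and by $y$ maps $W$ to $M$. The next claim is the main
point, and its proof occupies section 5.

\begin{clm}\label{clm:final}
The admissible lists can be chosen so that there are corners
$g_1,\dots,g_{\lfloor c/2\rfloor}$ for which the $2\lfloor c/2\rfloor$ elements
$x\pi(g_i)$, $y\pi(g_i)$ are linearly independent in $M$.
\end{clm}

Make such a choice. If $c$ is odd, these elements span a hyperplane of $M$.
Since $R_1W=M$, we can then append a corner $g$ for which $R_1\pi(g)$ is not in
that hyperplane. The corners chosen so far have independent images in $W$.
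Append further corners until the images form a basis of $W$. Since
$\delta<h_X(l)-h_X(l-1)=\dim W$, we may take the first $\delta$ corners
$g_1,\dots,g_\delta$ of the resulting list. They satisfy
\[
\dim\sum_{i=1}^\delta R_1\pi(g_i)=\min\{c,2\delta\}.
\]

The linear span of $g_1,\dots,g_\delta$ is an ideal of $A$. It defines a
subscheme $Z\subset Y$ of degree $h_X(l)-\delta=e$, and $h_Z(l)=e$ because
$R_{\le l}\to A$ is surjective. The span meets $\ker\pi$ only in $0$, so
$h_Z(t)=h_Y(t)=h_X(t)$ for $t<l$. Thus $Z$ has truncated Hilbert function.
Finally, $J(Z)_{l+1}=R_{l+1}$, and $J(Z)_l/J(X)_l$ is spanned by
$\pi(g_1),\dots,\pi(g_\delta)$. Hence $\nu_{l+1}(Z)=c-\min\{c,2\delta\}$, and
Lemma \ref{lem:count} applies.
\end{proof}

\section{The Final Step}

It remains to prove Claim \ref{clm:final}. We detect independent pairs of
vectors by means of an alternating form, an idea familiar from Lov\'asz's work
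on matchings \cite{L}. The tool that links this form to the corners is the
classical Bezoutian (see for instance \cite{SS}). We prove the facts about it
that we need.

Identify $R\otimes_kR$ with $k[u,v]$, where $u=(u_1,u_2)$ and $v=(v_1,v_2)$. For
$f,F\in R$ put
\begin{gather*}
f^{(1)}=\frac{f(u_1,u_2)-f(v_1,u_2)}{u_1-v_1},\qquad
f^{(2)}=\frac{f(v_1,u_2)-f(v_1,v_2)}{u_2-v_2},\\
B(f,F)=f^{(1)}F^{(2)}-f^{(2)}F^{(1)}.
\end{gather*}
This construction is bilinear and commutes with translations of the plane. Since
$f(u)-f(v)=(u_1-v_1)f^{(1)}+(u_2-v_2)f^{(2)}$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
\begin{aligned}
(u_1-v_1)B(f,F)&=(f(u)-f(v))F^{(2)}-(F(u)-F(v))f^{(2)},\\
(u_2-v_2)B(f,F)&=(F(u)-F(v))f^{(1)}-(f(u)-f(v))F^{(1)}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:bez}
Let $f\in R_a$ and $F\in R_b$ with $a\ge b\ge1$. Let
$B_0\in R_{a-1}\otimes R_{b-1}$ be the part of $B(f,F)$ of bidegree $(a-1,b-1)$.
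\begin{itemize}
\item[(a)] If $\theta\in\bp^1$ is a common zero of $f$ and $F$, then
$B_0(\theta,v)=0$.
\item[(b)] If $a=b$, then $(u_1v_2-u_2v_1)B_0=f(u)F(v)-F(u)f(v)$. In particular
$B_0$ is symmetric in $u$ and $v$.
\end{itemize}
\end{lem}

\begin{proof}
Put $f^*=v_1f^{(1)}+v_2f^{(2)}$. This polynomial is homogeneous of degree $a$,
vanishes for $v=0$, and equals $f(v)$ for $u=0$. Define $F^*$ in the same way.
From \eqref{eq:cramer},
\[
(u_1v_2-u_2v_1)B(f,F)=(f(u)-f(v))F^*-(F(u)-F(v))f^*.
\]
All terms of $f(v)F^*$ and of $F(v)f^*$ have degree greater than $b$ in $v$.
Taking bidegree $(a,b)$, we get
\[
(u_1v_2-u_2v_1)B_0=f(u)F(v)-F(u)\phi,
\]
where $\phi$ is the part of $f^*$ of bidegree $(a-b,b)$. This gives (a). When
$a=b$ we have $\phi=f(v)$, which gives (b).
\end{proof}

We return to the notation of section 4. For $f\in R_{\le l+1}$, let $[f]\in M$
be the class of the degree $l+1$ part of $f$. Let $M_i\subset M$ be the image of
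$R_1J(X_i)_l$. These subspaces increase from $M_0=0$ to $M$, and they do not
depend on any choice of directions. For $1\le\kappa\le c$ define $i(\kappa)$ by
\[
\dim M_{i(\kappa)}<\kappa\le\dim M_{i(\kappa)+1}.
\]
Then $i(1)\le\dots\le i(c)$. When $\kappa<c$ is odd and $P\in\Gamma$, we will
abbreviate
\[
p=i(\kappa),\qquad q=i(\kappa+1),\qquad a=m_P(p),\qquad b=m_P(q),
\]
so that $a\ge b$. We call $P$ {\em critical for $\kappa$} if $a>b\ge1$ and
$n_{P,b}\le b$. At a critical point Claim \ref{clm:growth} gives
\begin{equation}\label{eq:critical}
n_{P,b}\ge n_{P,a-1}\ge n_{P,a}\ge\dots\ge n_{P,m_P}.
\end{equation}

We now choose the directions. The important ones will be tangent directions of
certain curves of degree $l+1$.

\begin{clm}\label{clm:choice}
There are admissible lists of directions and polynomials
$f_1,\dots,f_c\in R_{\le l+1}$ with the following properties.
\begin{itemize}
\item[(1)] $f_\kappa\in I_Y\cap I_{i(\kappa)}$ and
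$[f_\kappa]\in M_{i(\kappa)+1}$.
\item[(2)] $[f_1],\dots,[f_c]$ is a basis of $M$.
\item[(3)] If $\kappa<c$ is odd and $P$ is critical for $\kappa$, then
$(f_\kappa)_{P,a}$ vanishes at the first $n_{P,a-1}$ directions at $P$.
\end{itemize}
\end{clm}

\begin{proof}
We choose the $f_\kappa$ in order, lengthening the lists as we go. Just before
choosing $f_\kappa$ we extend them admissibly, in any way, so that the list at
$P$ has length exactly
\begin{equation}\label{eq:length}
\max\{n_{P,j}\mid\text{step $(P,j)$ has number less than }i(\kappa)\},
\end{equation}
the maximum of the empty set being $0$. We will see that the preceding choices
never exceed this length.

Put $p=i(\kappa)$. Enough directions are now known to define the vector space
\[
\cV=\{f\in(I_p)_{\le l+1}\mid f\text{ is $p$-normalized and }[f]\in M_{p+1}\}.
\]
The Taylor components of an element of $I_p$ vanish at all steps with number at
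least $p$. So $\cV\subset I_Y$, however the lists are completed.

The map $\cV\to M_{p+1}$ is surjective. Indeed, $M_{p+1}$ is spanned by classes
$[\ell G]$, where $G\in(I_{p+1})_{\le l}$ and $\ell\in R_{\le1}$ vanishes at the
point treated in step $p$. Such a product lies in $I_p$, and by Claim
\ref{clm:normal} it can be $p$-normalized without changing its class. Since
$\dim M_{p+1}\ge\kappa$, the class of a general $f\in\cV$ is independent of
$[f_1],\dots,[f_{\kappa-1}]$. If $\kappa$ is even, or $\kappa=c$, or no point is
critical for $\kappa$, we take such an $f$ as $f_\kappa$.

Suppose then that there is a critical point. In this case $q>p$, and
$\kappa\le\dim M_{p+1}\le\dim M_q\le\kappa$. Therefore
\begin{equation}\label{eq:flat}
M_q=M_{p+1}.
\end{equation}
We deduce that {\em the image $\mathcal H$ of $(I_q)_{\le l}$ in $R/I_p$ is an
ideal}. Let $G\in(I_q)_{\le l}$. By \eqref{eq:flat} there is $f\in\cV$ with
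$[f]=[xG]$. After changing $f$ by an element of $(I_X)_{\le l+1}$, the degree
$l+1$ parts of $f$ and $xG$ agree. Then $xG-f\in(I_q)_{\le l}$ and $f\in I_p$.
So $x\mathcal H\subset\mathcal H$, and likewise $y\mathcal H\subset\mathcal H$.
Being an ideal of the Artinian ring $R/I_p$, the space $\mathcal H$ is the
direct sum of its local components.

Fix a critical point $P$, and let $T_P=\{f_{P,a}\mid f\in\cV\}$. By
\eqref{eq:critical} and \eqref{eq:length}, the list at $P$ now has length
$n_{P,a}$. All elements of $T_P$ vanish on this list, since $T_P\subset N_{P,a}$.
We show that
\begin{equation}\label{eq:moving}
R_1\cdot(C_{P,a-1}\cap D_{P,a-1})\subset T_P.
\end{equation}
Let $g\in C_{P,a-1}\cap D_{P,a-1}$. Step $(P,a-1)$ has number less than $q$, so
there is $G\in(I_q)_{\le l}\cap\fm_P^{a-1}$ with $G_{P,a-1}=g$. Passing to the
component of $\mathcal H$ at $P$, we may assume that $G\in\fm_Q^{m_Q(p)}$ for
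all $Q\ne P$. By Claim \ref{clm:normal} we may also assume that $G$ is
$p$-normalized. Given $\ell_0\in R_1$, put $\ell=\ell_0-\ell_0(P)$. Then
$\ell G\in I_p$, and $[\ell G]\in M_q=M_{p+1}$. For a step $(Q,j)$ with number
less than $p$, that is, with $j\ge m_Q(p)$, we have
\[
(\ell G)_{Q,j}=\ell(Q)\,G_{Q,j}+\ell_0\,G_{Q,j-1}.
\]
Here $G_{Q,j}\in N_{Q,j}$. The form $G_{Q,j-1}$ is zero, or lies in $N_{Q,j-1}$,
or equals $g\in D_{P,a-1}$ with $(Q,j)=(P,a)$. By \eqref{eq:incl} we get
$(\ell G)_{Q,j}\in N_{Q,j}$ in every case. Hence $\ell G\in\cV$. Since
$(\ell G)_{P,a}=\ell_0g$, this proves \eqref{eq:moving}.

Put $\rho=n_{P,a-1}-n_{P,a}$. If $\rho=0$, every $f\in\cV$ satisfies (3) at $P$.
If $\rho>0$, then $\dim(C_{P,a-1}\cap D_{P,a-1})\ge\rho$, so $\dim T_P>\rho$ by
\eqref{eq:moving} and Lemma \ref{lem:binary}(a). By Lemma \ref{lem:binary}(b),
for general $f\in\cV$ the list at $P$ can be extended admissibly by $\rho$ zeros
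of $f_{P,a}$.

There are finitely many critical points, so a general $f\in\cV$ works for all of
them at once. We take it as $f_\kappa$ and extend the lists accordingly. The
list at a critical point $P$ now has length $n_{P,a-1}$. This does not exceed
\eqref{eq:length} for $\kappa+1$, because step $(P,a-1)$ has number less than
$q$. After choosing $f_c$, we complete the lists admissibly in any way.
\end{proof}

From now on $Y$, $A$ and $\pi$ are defined by these directions.

\begin{clm}\label{clm:corners}
Let $\kappa<c$ be odd. Modulo $I_pA\otimes A+A\otimes I_qA$, the image of
$B(f_\kappa,f_{\kappa+1})$ in $A\otimes A$ is a linear combination of tensors
$g\otimes g$, where $g$ is a corner.
\end{clm}

\begin{proof}
Write $f=f_\kappa$ and $F=f_{\kappa+1}$. Both lie in $I_Y$, so by
\eqref{eq:cramer} the image of $B(f,F)$ is killed by $u_1-v_1$ and $u_2-v_2$.
For $P\ne Q$ one of these is a unit in $A_P\otimes A_Q$. So we only have to
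consider the components in $A_P\otimes A_P$.

Translate $P$ to the origin. If $b\le0$, then $I_qA_P=A_P$ and there is nothing
to prove. Assume $b\ge1$. Since $f\in\fm_P^a$ and $F\in\fm_P^b$, all terms of
$B(f,F)$ have total degree at least $a+b-2$. We may discard the terms of degree
at least $a$ in $u$, and those of degree at least $b$ in $v$. What is left is the
tensor $B_0$ which Lemma \ref{lem:bez} attaches to the forms
$f_{P,a}\in N_{P,a}$ and $F_{P,b}\in N_{P,b}$.

Case 1. $a=b$. Both forms vanish at the first $n_{P,a}$ directions. By Lemma
\ref{lem:bez}, $B_0$ is a symmetric tensor in $D_{P,a-1}\otimes D_{P,a-1}$. In
any characteristic, such a tensor is a linear combination of tensors
$g\otimes g$ with $g\in D_{P,a-1}$, and these $g$ give corners.

Case 2. $a>b$ and $n_{P,b}=b+1$. Then $N_{P,b}=0$, so $B_0=0$.

Case 3. $P$ is critical. Both forms vanish at the first $n_{P,a-1}$ directions,
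by Claim \ref{clm:choice}(3) and \eqref{eq:critical}. By Lemma \ref{lem:bez}(a),
$B_0\in N_{P,a-1}\otimes R_{b-1}$, so its image in $A_P\otimes A_P$ is zero.
\end{proof}

Define a linear map $\Phi:A\otimes A\to M\otimes M$ by
\[
\Phi(g\otimes g')=x\pi(g)\otimes y\pi(g')-y\pi(g)\otimes x\pi(g').
\]
For $f,F\in R_{\le l+1}$ the polynomial $B(f,F)$ has total degree at most $2l$.
Since $\pi$ kills $R_{\le l-1}$, only the part of bidegree $(l,l)$ contributes
to $\Phi(B(f,F))$. That part depends only on the degree $l+1$ parts of $f$ and
$F$, and Lemma \ref{lem:bez}(b) gives
\begin{equation}\label{eq:global}
\Phi(B(f,F))=[f]\otimes[F]-[F]\otimes[f].
\end{equation}
Also, by Claim \ref{clm:normal} each element of $I_i$ is congruent modulo $I_Y$
to an element of $(I_i)_{\le l}$. Hence $R_1\pi(I_iA)\subset M_i$, and so
\begin{equation}\label{eq:error}
\Phi(I_pA\otimes A+A\otimes I_qA)\subset M_p\otimes M+M\otimes M_q.
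\end{equation}

Let $L_\kappa$ be the span of $[f_1],\dots,[f_\kappa]$, with $L_0=0$. Parts (1)
and (2) of Claim \ref{clm:choice} show that $M_i=L_{\dim M_i}$ for every $i$. In
particular, for odd $\kappa<c$,
\[
M_p\subset L_{\kappa-1},\qquad M_q\subset L_\kappa.
\]

We now choose one corner for each odd $\kappa<c$, in decreasing order of
$\kappa$. Start with $U=0$ if $c$ is even, and with $U=k[f_c]$ if $c$ is odd.
Suppose that on reaching $\kappa$ we have $M=L_{\kappa+1}\oplus U$, as is the
case at the start. Let $\sigma,\tau$ be the linear functionals on $M$ which
vanish on $L_{\kappa-1}\oplus U$ and are dual to $[f_\kappa],[f_{\kappa+1}]$.
Then $\sigma$ kills $M_p$ and $\tau$ kills $M_q$, so $\sigma\otimes\tau$ kills
the right side of \eqref{eq:error}. By \eqref{eq:global},
\[
(\sigma\otimes\tau)\,\Phi\bigl(B(f_\kappa,f_{\kappa+1})\bigr)=1.
\]
Claim \ref{clm:corners} therefore gives a corner $g$ with
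\[
0\ne(\sigma\otimes\tau)\,\Phi(g\otimes g)=
\begin{vmatrix}
\sigma(x\pi(g))&\sigma(y\pi(g))\\
\tau(x\pi(g))&\tau(y\pi(g))
\end{vmatrix}.
\]
This says that $R_1\pi(g)$ is two-dimensional and that
$M=L_{\kappa-1}\oplus R_1\pi(g)\oplus U$. Replace $U$ by $R_1\pi(g)\oplus U$ and
pass to $\kappa-2$. After treating $\kappa=1$ we have $\lfloor c/2\rfloor$
corners $g$ whose planes $R_1\pi(g)$ are independent. This proves Claim
\ref{clm:final}, and with it Theorem \ref{thm:main}. \qed

\begin{rem}
If $X$ is reduced there are no critical points, and the directions play no role.
The argument then gives a proof of the theorem of \cite{DGM} that uses neither
liaison nor Chern classes. In the reduced case one can iterate the theorem to
make all the subsets nested. For fat points our subschemes are nested within
each range $h_X(l-1)<e\le h_X(l)$, but the directions depend on $l$, and we do
not claim that the subschemes for different $l$ can be nested.
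\end{rem}

\begin{rem}
Suppose that a fat point scheme $X\subset\bp^2$ lies on no curve of degree $t$,
and let $1\le e\le\binom{t+2}{2}$. Then $l\le t$, so $I(X)_l=0$, and
\eqref{eq:pred} says that $\mu_{l,Z}$ has maximal rank. Thus, however special
its support may be, $X$ contains a subscheme with the graded Betti numbers of
$e$ general points of the plane.
\end{rem}

\end{document}
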